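\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}

\title{Existence and uniqueness for $n\times n$ Temple systems\\ with discontinuous flux at resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence and uniqueness of entropy solutions for $n\times n$ Temple systems whose flux is discontinuous in space, in the resonant case where one characteristic speed changes sign. The equations may be fully coupled and the data large. Bounded variation is required only of the non-resonant Riemann invariants that travel towards a jump of the flux. Since the total variation may blow up at resonance, we work with the primitives of the conserved quantities. The key step is an estimate for resonant characteristics that leave an interface and later return to it. We also obtain continuous dependence on the data and the convergence of a Godunov-type scheme. The results apply to the Leroux system and to countercurrent chromatography.
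\end{abstract}

\section{Introduction}

This paper is devoted to the Cauchy problem
\begin{equation}\label{e:CP}
\partial_tU+\partial_xf(x,U)=0,\qquad U(0,x)=U_o(x),\qquad U\in\R^n,
\end{equation}
where $f$ is piecewise constant in $x$ and of Temple type \cite{T83} between consecutive jumps. We treat the \emph{resonant} case: one characteristic speed changes sign, so that waves of that family can stop at a jump of the flux, leave it and come back.

For a flux independent of $x$, large solutions of Temple systems were studied in \cite{LT,Se,DG,He,BB}. Semigroups on $L^\infty$ were constructed in \cite{BG,Bi}; see also \cite{HJ}, and \cite{AnGo} for non-characteristic boundaries.

Much less is known when the flux jumps. Borsche, Garavello and Gunarso treated Temple systems on networks with all speeds bounded away from zero at the nodes; see the account in \cite[Section~1]{CFR}. The starting point of the present work is the paper \cite{CFR} by Chiarello, Fagioli and Rosini. They prove existence and uniqueness for a $2\times2$ traffic model in which one speed may vanish. In their setting no speed changes sign, one Riemann invariant solves a scalar equation of its own, and the total variation decreases in suitable coordinates.

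At resonance there is a complete theory for $n=1$; see \cite{T82,AG,AJG,AKR}. Already in that case the total variation can become infinite in finite time \cite{AGDG}. For general resonant systems, Isaacson and Temple \cite{IT} solved the Riemann problem; see also \cite{GL}. The existence results for the Cauchy problem that we know of, such as \cite{GS,ADR}, concern special models made of a scalar law and a transported marker. In a fully coupled system, resonant waves of possibly infinite variation feed the other families at the interface, and these in turn move the sonic point. To our knowledge, neither existence nor uniqueness has been established in this situation.

We prove both, for any $n$, in Theorems~\ref{t:uni} and~\ref{t:ex}. The hypotheses are a transversality condition and the invariance of the domains at each interface. There is no smallness assumption and no ordering of the two fluxes. For genuinely nonlinear systems, a solution exists for every measurable datum with values in the domains, and it is unique as soon as the datum has finite variation near the interfaces. Corollary~\ref{c:small} shows that the hypotheses hold near every strictly hyperbolic resonant state. This settles the Cauchy problem in the setting of \cite{IT} for genuinely nonlinear Temple systems with piecewise constant coefficients.

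The proof uses the potential $P$, defined by $\nabla_{t,x}P=(-f,U)$. At an interface, the $n-1$ incoming non-resonant invariants confine the flux to a straight line in $\R^n$. The remaining scalar unknown is fixed either by a sonic condition or by a resonant characteristic arriving from one side. Lemma~\ref{l:exc} compares two solutions across one excursion of such a characteristic. Its error is bounded by the distance of the potentials times the oscillation of the sonic point. These errors are summable even if there are infinitely many excursions, and the variation of the resonant waves never enters.

Several ingredients are adapted from earlier work. The entropies are those of Serre \cite{Se}. Backward characteristics go back to Dafermos \cite{Da} and, for systems of this type, to \cite{DG}; we construct them from scratch because our solutions are only bounded. The alternative between sonic flux and arriving characteristic underlies the scalar theories \cite{AG,IM}. Traces are obtained by blow-up, as in \cite{Va,Ta}, and the passage to the limit follows the idea of \cite{BS}. The use of a transversal bound on the variation recalls \cite{BrSh}.

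We allow only one resonant family, and we allow linearly degenerate fields only when there is a single interface. For these reasons our theorems do not contain those of \cite{CFR}. We do not know whether uniqueness persists when the incoming invariants are merely measurable.

Section~\ref{s:main} states the results and gives applications. Section~\ref{s:flux} studies the flux at an interface, and Section~\ref{s:char} constructs characteristics and traces. The two theorems are proved in Sections~\ref{s:uni} and~\ref{s:ex}.

\section{The system and main notation}\label{s:main}

Fix \emph{interfaces} $\xi_1<\dots<\xi_J$, with $J\ge1$, and let $\Xi_0,\dots,\Xi_J$ be the components of their complement. For $x\in\Xi_j$ we have $f(x,\cdot)=f^j$, and $U$ takes values in a set $\cU^j$. We call $(0,\infty)\times\Xi_j$ a \emph{strip}. The letters $c,C$ denote positive constants that depend only on the pairs $(f^j,\cU^j)$.

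\subsection{Main properties of the system}

Each pair $(f^j,\cU^j)$ is assumed to be of the following type.

\begin{definition}
$(f,\cU)$ is a \emph{Temple system} if $\cU$ is the image of a box $\prod_iI_i$, $I_i=[\alpha_i,\beta_i]$, under a smooth diffeomorphism $w\mapsto U(w)$ defined on a larger open box, on which $f$ is smooth and, for every $i$:
\begin{itemize}
\item $R_i=\partial_{w_i}U$ is an eigenvector of $Df$, with eigenvalue $\lambda_i$;
\item each level set of $w_i$ lies in an affine hyperplane;
\item either $\partial_{w_i}\lambda_i>0$ (genuine nonlinearity) or $\partial_{w_i}\lambda_i\equiv0$ (linear degeneracy).
\end{itemize}
\end{definition}

Let $\bar U_i(\ka)$ be the state with $w_i=\ka$ and $w_j=\alpha_j$ for $j\neq i$. Let $\ell_i(\ka)$ be a positive multiple of $Dw_i(\bar U_i(\ka))$, and set
\[
h_i(\ka,U)=\ell_i(\ka)\cdot\bigl(U-\bar U_i(\ka)\bigr),\qquad
k_i(\ka,F)=\ell_i(\ka)\cdot\bigl(F-f(\bar U_i(\ka))\bigr).
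\]

\begin{lemma}\label{l:T}
There are compact intervals $I_i'$, with $I_i$ in their interior, and smooth choices of $\ell_i$ such that the following hold for $\ka\in I_i'$ and $U\in\cU$.
\begin{enumerate}
\item[(a)] $h_i=(w_i(U)-\ka)\,m_i$ with $m_i$ smooth and positive, and $\partial_\ka h_i<0$.
\item[(b)] $k_i(\ka,f(U))=\sigma_i(\ka,U)\,h_i(\ka,U)$, where $\sigma_i$ is smooth and equals $\lambda_i(U)$ at $\ka=w_i(U)$. It is an average of $\lambda_i$ along the $i$-th coordinate curve from $U$ to $\{w_i=\ka\}$. For a genuinely nonlinear field $\partial_\ka\sigma_i>0$, and for a linearly degenerate field $\sigma_i=\lambda_i$.
\item[(c)] $\ell_1(\ka_1),\dots,\ell_n(\ka_n)$ are independent for all $\ka_i\in I_i'$, and $\cU$ is the convex set defined by $h_i(\alpha_i,U)\ge0\ge h_i(\beta_i,U)$, $i=1,\dots,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{w_i=\ka\}$ the covector $Dw_i$ is a positive multiple of $\ell_i(\ka)$, which gives independence. On this set $h_i=0$. Also $k_i(\ka,f(U))=0$ there, because its $w_j$-derivative is $\lambda_j\,\ell_i\cdot R_j=0$ for $j\neq i$.

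The $i$-th coordinate curve $s\mapsto U^s$ through $U$ lies in $n-1$ independent hyperplanes, so it is a segment. Hence $\ell_i(\ka)\cdot R_i(U^s)$ is a positive multiple of $|R_i(U^s)|$, with a factor independent of $s$. Integrating from $s=\ka$ to $s=w_i(U)$ gives the formula in (a), and (b) with
\[
\sigma_i=\int_\ka^{w_i}\lambda_i(U^s)|R_i(U^s)|\,ds\Big/\int_\ka^{w_i}|R_i(U^s)|\,ds .
\]
The formula in (a) holds in a neighbourhood of $\cU$. Thus $\cU$ is compact and relatively open in the convex set in (c), and coincides with it.

Fix $\ka\in I_i$. The compact convex set $\{(h_i,\partial_\ka h_i)(\ka,U):U\in\cU\}$ meets $\{0\}\times\R$ but misses $\{0\}\times[0,\infty)$. By separation, $\partial_\ka h_i+\theta h_i<0$ on $\cU$ for some $\theta\in\R$. A partition of unity makes $\theta$ smooth in $\ka$. Multiplying $\ell_i$ by $\exp\int\theta$ gives $\partial_\ka h_i<0$.
\end{proof}

\subsection{Main results}

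Our first hypothesis singles out the resonant family.
\begin{enumerate}
\item[(H1)] There is an index $p$ such that, on every $\cU^j$, we have $\lambda_i<0$ for $i<p$ and $\lambda_i>0$ for $i>p$. The $p$-th field is genuinely nonlinear, with $\lambda_p<0$ where $w_p=\alpha_p$ and $\lambda_p>0$ where $w_p=\beta_p$.
\end{enumerate}
At a given interface, the superscripts $-$ and $+$ refer to the left and to the right. The \emph{incoming invariants} are
\[
\om=(w_1^+,\dots,w_{p-1}^+,w_{p+1}^-,\dots,w_n^-)\in\Omega=\prod_{i<p}I_i^+\times\prod_{i>p}I_i^- .
\]
\begin{enumerate}
\item[(H2)] At each interface, the determinants
\[
\det\bigl(\ell_1^+(\om_1),\dots,\ell_{p-1}^+(\om_{p-1}),\ell_p^\pm(\ka),\ell_{p+1}^-(\om_{p+1}),\dots,\ell_n^-(\om_n)\bigr),\quad \om\in\Omega,\ \ka\in I_p^\pm,
\]
are non-zero and all have the same sign.
\end{enumerate}
By Lemma~\ref{l:T}(c), this is automatic when the two fluxes share their Riemann coordinates. By (H2), the set
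\[
\cL(\om)=\{F:\ k_i^+(\om_i,F)=0\text{ for }i<p,\ \ k_i^-(\om_i,F)=0\text{ for }i>p\}
\]
is a line. We parametrise it by $\varrho=\ell_0\cdot F$, where $\ell_0=\ell_p^-(\alpha_p^-)$, and write $F=F_0(\om)+\varrho\,e(\om)$. Then $\ell_p^\pm(\ka)\cdot e(\om)>0$. The \emph{reduced fluxes} $\Gamma^\pm$ are defined by
\begin{equation}\label{e:Gamma}
k_p^\pm(\ka,F)=\bigl(\ell_p^\pm(\ka)\cdot e(\om)\bigr)\bigl(\varrho-\Gamma^\pm(\ka,\om)\bigr),\qquad F\in\cL(\om).
\end{equation}
The next hypothesis says that an interface does not produce states outside the domains.
\begin{enumerate}
\item[(H3)] At each interface, for all $\om\in\Omega$ and $\ka\in I_p^\pm$ there is $U\in\cU^\pm$ with $w_p^\pm(U)=\ka$ and $f^\pm(U)\in\cL(\om)$. Moreover $\Gamma^-(\alpha_p^-,\om)\ge\Gamma^+(\alpha_p^+,\om)$ and $\Gamma^-(\beta_p^-,\om)\le\Gamma^+(\beta_p^+,\om)$.
\item[(H4)] Either $J=1$, or all the fields are genuinely nonlinear.
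\end{enumerate}

\begin{definition}\label{d:sol}
A measurable function $U$, with $U(t,x)\in\cU^j$ for $x\in\Xi_j$, is an \emph{entropy solution} of \eqref{e:CP} if the following hold.
\begin{enumerate}
\item[(E1)] $\iint(U\,\partial_t\varphi+f(x,U)\,\partial_x\varphi)\,dx\,dt+\int U_o\,\varphi(0,\cdot)\,dx=0$ for all $\varphi\in C_c^\infty([0,\infty)\times\R)$.
\item[(E2)] In each open strip, for all $i$ and $\ka\in I_i$, in the sense of distributions,
\[
\partial_t|h_i(\ka,U)|+\partial_x\bigl(\sigma_i(\ka,U)\,|h_i(\ka,U)|\bigr)\le0 .
\]
\item[(E3)] At each interface $\xi$ and for a.e.\ $t$, the traces $U^\pm(t)=\lim_{\eps\downarrow0}\frac1\eps\int_0^\eps U(t,\xi\pm y)\,dy$ satisfy
\[
\lambda_p^-(U^-(t))\ge0\quad\text{or}\quad\lambda_p^+(U^+(t))\le0 .
\]
\end{enumerate}
\end{definition}

The traces exist as a consequence of (E1) and (E2); see Proposition~\ref{p:trace}. Condition (E2) consists of Lax's inequalities for the convex entropies $|h_i|$. Condition (E3) forbids undercompressive standing waves, and for $n=1$ it is the condition of \cite{AG,AJG}.

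Initial data are measurable and take values in $\cU^j$ on $\Xi_j$. We use two conditions on them.
\begin{enumerate}
\item[(B1)] Each incoming invariant of a linearly degenerate field has finite variation on the bounded subsets of its half-line.
\item[(B2)] Each incoming invariant of a genuinely nonlinear field has finite variation in some one-sided neighbourhood of its interface.
\end{enumerate}
Both hold if $U_o\in BV_{\rm loc}$. Neither involves $w_p$.

\begin{theorem}\label{t:uni}
Assume {\rm(H1)--(H4)}. If $U_o$ satisfies {\rm(B1)} and {\rm(B2)}, then \eqref{e:CP} has at most one entropy solution.
\end{theorem}

\begin{theorem}\label{t:ex}
Assume {\rm(H1)--(H4)}, and let $U_o$ satisfy {\rm(B1)}.
\begin{enumerate}
\item Problem \eqref{e:CP} has a global entropy solution $U$.
\item Let $U_o$ also satisfy {\rm(B2)}. Let $U^\nu$ be entropy solutions whose data satisfy {\rm(B1)} uniformly and converge weakly-$*$ to $U_o$. Then $U^\nu(t)\to U(t)$ weakly-$*$ for every $t>0$. The convergence holds in $L^1_{\rm loc}$ if all the fields are genuinely nonlinear.
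\item If $J=1$ and the incoming invariants of $U_o$ have finite variation on bounded sets, then the scheme \eqref{e:scheme} converges weakly-$*$ to $U(t)$ for every $t>0$.
\end{enumerate}
\end{theorem}

\subsection{Applications}

\begin{corollary}\label{c:small}
Let $f(a,\cdot)$ be genuinely nonlinear Temple fluxes that depend smoothly on a parameter $a$, together with their Riemann coordinates. Assume that $f(\bar a,\cdot)$ satisfies {\rm(H1)} on a box $\mathcal W$. There is $\eps>0$ with the following property. If $a(x)$ has finitely many jumps, is constant between them, and $\|a-\bar a\|_\infty+\TV(a)\le\eps$, then {\rm(H1)--(H4)} hold for $f(a(x),U)$ on suitable boxes containing $\mathcal W$.
\end{corollary}

\begin{proof}
Conditions (H1) and (H2) are stable under small perturbations. When $a^-=a^+$, the state required in (H3) has coordinates $(\om,\ka)$. For the left state in general, we solve $k_i^+(\om_i,f^-(U))=0$, $i<p$, for the unknowns $w_i^-(U)$, $i<p$. At $a^-=a^+$ the Jacobian is diagonal and invertible, since $\lambda_i\ne0$. Hence $|w_i^--\om_i|\le C|a^+-a^-|$, and the same holds on the right.

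Also $|\Gamma^+-\Gamma^-|\le C|a^+-a^-|$, while $\partial_\ka\Gamma^\pm\le-c$ near $\alpha_p$ and $\partial_\ka\Gamma^\pm\ge c$ near $\beta_p$ by \eqref{e:dGamma} below. Let $V_j^l$ and $V_j^r$ be the variations of $a$ to the left and to the right of $\Xi_j$. On $\Xi_j$, enlarge $I_i$ at both ends by $CV_j^l$ for $i>p$ and by $CV_j^r$ for $i<p$. Lower $\alpha_p$ by $CV_j^r$ and raise $\beta_p$ by $CV_j^l$. Then (H3) holds for $C$ large and $\eps$ small.
\end{proof}

Every strictly hyperbolic state with $\lambda_p=0$ lies in the interior of such a box $\mathcal W$: take it thin in the directions $i\neq p$.

\begin{example}
Countercurrent chromatography with Langmuir isotherm \cite{RAA} and a feed of composition $u_F$ is described by
\[
\partial_t\bigl(u+q(u)\bigr)+\partial_x\bigl(m(x)(u-u_F)-q(u)\bigr)=0,\qquad q_j=\frac{a_ju_j}{1+\sum_lu_l},
\]
where $0=a_0<a_1<\dots<a_n$, $u_j>0$, and the flow ratio $m$ jumps at the feed. The Riemann invariants are, up to sign, the roots $z_i\in(a_{i-1},a_i)$ of $\sum_ju_j/(a_j-z)=1/z$. At such a root $\sum_jq_j/(a_j-z)=1$, so the level sets are hyperplanes in the conserved variables. The speeds are $(m-\mu_i)/(1+\mu_i)$, where $\mu_i=z_i\prod_j(z_j/a_j)$. All the fields are genuinely nonlinear, and Corollary~\ref{c:small} applies near any state with $m=\mu_p$.
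\end{example}

\begin{example}
The jump need not be small. Consider the Leroux system with flux $\gamma(x)(\rho u,\rho+u^2)$, where $\gamma=1$ for $x<0$ and $\gamma=4$ for $x>0$. Here $u=w_1+w_2$, $\rho=-w_1w_2$ and $\lambda_i=\gamma(u+w_i)$. Take $p=2$ and
\[
I_1^-=[-3,-1],\qquad I_1^+=[-\tfrac32,-1],\qquad I_2^\pm=[0,\tfrac74].
\]
Conditions (H1) and (H2) are immediate. Put $s=-\om$ and parametrise $\cL(\om)$ by $F_2$. Then
\[
\Gamma^-=\frac{\ka^3+4s^3}{\ka+s},\qquad \Gamma^+=\frac{4\ka^3+4s^3}{\ka+s},
\]
so the inequalities in (H3) hold. The left state is given by $w_1^2+w_1\ka+\ka^2=\Gamma^-$, which has a root with $s\le-w_1\le\max\{2s,\ka\}\le3$. Thus (H3) holds.
\end{example}

\section{The flux at an interface}\label{s:flux}

We place the interface under consideration at $x=0$. The reflection $x\mapsto-x$, $f\mapsto-f$, $w_i\mapsto-w_i$, with the order of the families reversed, exchanges the two sides. We therefore argue on the left and omit the superscript when possible.

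\begin{lemma}\label{l:G}
There is a smooth function $\ka_*(\om)$, with values in the interior of $I_p$, such that $\partial_\ka\Gamma$ is the product of $\ka-\ka_*(\om)$ and a positive continuous function. Let $U\in\cU$ and $F=f(U)\in\cL(\om)$.
\begin{enumerate}
\item[(a)] We have $\varrho=\Gamma(w_p(U),\om)$, and $\lambda_p(U)$ has the sign of $w_p(U)-\ka_*$.
\item[(b)] If $b\in I_p$ and $k_p(b,F)<0$, then $b\ne\ka_*$, the number $-\partial_bk_p(b,F)$ has the sign of $b-\ka_*$, and $|k_p(b,F)|\le C|b-\ka_*|\,|\partial_bk_p(b,F)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=w_p(U)$. Since $k_p(w,F)=0$, we have $\varrho=\Gamma(w)$, and so
\[
(\ell_p(b)\cdot e)\bigl(\Gamma(w)-\Gamma(b)\bigr)=\sigma_p(b,U)\,h_p(b,U).
\]
Differentiating at $b=w$ gives
\begin{equation}\label{e:dGamma}
(\ell_p\cdot e)\,\partial_\ka\Gamma(w)=m_p\lambda_p(U),
\end{equation}
and, if this vanishes, $(\ell_p\cdot e)\,\partial_\ka^2\Gamma(w)=2m_p\,\partial_\ka\sigma_p>0$. By (H3), every $w\in I_p$ occurs. So all critical points of $\Gamma$ are non-degenerate minima, and by (H1) there is exactly one. This proves the first assertion and (a).

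In (b) we have $\Gamma(b)>\Gamma(w)$. Hence $b-w$ has the sign of $b-\ka_*$, and $|b-w|\le C|b-\ka_*|$. Both $-h_p$ and $\sigma_p$ have the sign of $b-w$, and then so do the two terms in $-\partial_bk_p=-h_p\,\partial_b\sigma_p-\sigma_p\,\partial_bh_p$. It follows that $|\partial_bk_p|\ge c|\sigma_p|$, while $|k_p|\le C|b-w|\,|\sigma_p|$.
\end{proof}

Given $U_L\in\cU^-$ and $U_R\in\cU^+$, let $\om$ be their incoming invariants. Define $\cF(U_L,U_R)$ as the point of $\cL(\om)$ with
\begin{equation}\label{e:flux}
\varrho=\max\bigl\{\Gamma^-\bigl(w_p^-(U_L)\vee\ka_*^-,\om\bigr),\ \Gamma^+\bigl(w_p^+(U_R)\wedge\ka_*^+,\om\bigr)\bigr\}.
\end{equation}
For $n=1$ this is the Godunov flux of \cite{AJG}. The definition also makes sense when the two systems coincide, since (H2) and (H3) are then trivial.

\begin{lemma}\label{l:F}
The following hold, with coefficients $a_L,a_R\in[0,C]$.
\begin{enumerate}
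\item[(a)] For $i>p$ and $\ka\in I_i^-$, we have $k_i^-(\ka,\cF)=a_Lh_i^-(\ka,U_L)$.
\item[(b)] For all $i$, we have $k_i^-(\alpha_i,\cF)\le Ch_i^-(\alpha_i,U_L)$ and $k_i^-(\beta_i,\cF)\ge Ch_i^-(\beta_i,U_L)$.
\item[(c)] If the two systems coincide, then $k_i(\ka,\cF)=a_Lh_i(\ka,U_L)-a_Rh_i(\ka,U_R)$ for all $i$ and $\ka\in I_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H3), the number \eqref{e:flux} lies in the range of $\Gamma^-(\cdot,\om)$. So $\cF=f^-(\hat U)$ for some $\hat U\in\cU^-$, and $w_i(\hat U)=\om_i$ for $i>p$. By Lemma~\ref{l:T} and the sign of $\sigma_i$, this gives (a), and also (b) for $i\neq p$.

The number \eqref{e:flux} is Lipschitz, nondecreasing in $w_p(U_L)$ and nonincreasing in $w_p(U_R)$. It is at most $\Gamma^-(\alpha_p)$ when $w_p(U_L)=\alpha_p$, and at least $\Gamma^-(\beta_p)$ when $w_p(U_L)=\beta_p$. If the systems coincide, it equals $\Gamma(\ka)$ when both arguments equal $\ka$. Together with \eqref{e:Gamma}, this gives (b) and (c) for $i=p$. For $i\neq p$, (c) is (a) or its reflection.
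\end{proof}

\section{Characteristics and traces}\label{s:char}

In this section $U$ satisfies (E1) and (E2). By (E1) there is a Lipschitz function $P$ with
\[
\partial_xP=U,\qquad \partial_tP=-f(x,U),\qquad P(0,x)=\int_0^xU_o .
\]
We use the representative $U(t,\cdot)=\partial_xP(t,\cdot)$. By convexity it takes values in the domains for every $t$. Fix a strip and a family $i$, drop the index, and set, for $\ka\in I'$,
\[
\Phi_\ka=\ell(\ka)\cdot\bigl(P-x\,\bar U(\ka)+t\,f(\bar U(\ka))\bigr),\qquad \Psi_\ka=\partial_\ka\Phi_\ka .
\]
Then
\[
\partial_x\Phi_\ka=h,\qquad \partial_t\Phi_\ka=-\sigma h,\qquad \partial_x\Psi_\ka\le-c .
\]
In particular, $\Phi_\alpha$ is nondecreasing and $\Phi_\beta$ is nonincreasing in $x$. Choose constants with $s^-<\sigma<s^+$. For $i\neq p$ we shrink $I'$ and take both with the sign of $\lambda_i$.

\subsection{Level curves}

A \emph{level curve} is a graph $x=\zeta(t)$, with $s^-\le\dot\zeta\le s^+$, on which $\Phi_\ka$ is constant.

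\begin{lemma}\label{l:level}
\begin{enumerate}
\item[(a)] For $\ka\in I$, from each point of the strip a level curve of $\Phi_\ka$ runs backward to the boundary of the strip.
\item[(b)] Conversely, let $P$ be a Lipschitz function on the strip with $\partial_xP\in\cU$. Suppose that, for some $L$ and all $i$ and $\ka\in I_i$, the value $\Phi_\ka(t,x)$ is taken by $\Phi_\ka(t-\tau,\cdot)$ on $[x-L\tau,x+L\tau]$ whenever this segment lies in the strip. Then $U=\partial_xP$ satisfies $\partial_tP=-f(U)$ and {\rm(E2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider a triangle in the strip with upper vertex $(t_0,x_0)$, sides of speeds $s^\pm$, and base at time $t_1$. Let $g$ be the distance of $\Phi_\ka$ from the interval of its values on the base. Put
\[
\chi=\min\{x_0-x-s^-(t_0-t),\ s^+(t_0-t)-x_0+x\}^+ .
\]
The function $\varphi=e^{-t}(g-\eps)^+\chi$, extended by zero for $t<t_1$, is Lipschitz with compact support, and $\partial_t\varphi+\sigma\partial_x\varphi\le-\varphi$. So (E2) gives $\iint|h|\varphi\le0$. Thus $\nabla\Phi_\ka=0$ a.e.\ where $\varphi>0$, which forces $g\equiv0$ in the triangle. Hence $\Phi_\ka(t_0,x_0)$ is taken on the base. Iterate on small triangles and apply the Arzel\`a--Ascoli theorem.

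(b) At a point of differentiability of $P$, take $\ka=w_i(U)$. Then $\partial_x\Phi_\ka=0$, so the hypothesis gives $\partial_t\Phi_\ka=0$, that is, $\ell_i(\ka)\cdot(\partial_tP+f(U))=0$. This holds for every $i$, so $\partial_tP=-f(U)$.

As in (a), there are backward $L$-Lipschitz curves on which $\Phi=\Phi_\ka$ is constant. Let $\varphi\ge0$ be a test function with small support, and let $N_z(t)=\{x:\Phi(t,x)=z\}$. The area formula gives
\[
\iint g\,|\partial_x\Phi|\,dx\,dt=\iint\sum_{x\in N_z(t)}g(t,x)\,dt\,dz .
\]
Hence, for a.e.\ $z$, almost every $t$ is \emph{regular}: at all points of $N_z(t)$ the function $\Phi$ is differentiable, $\partial_x\Phi\ne0$ and $\partial_t\Phi=-\sigma\partial_x\Phi$. For regular $t$ the set $N_z(t)$ is locally finite.

Let $t'<t$ be regular. Following the curves backward maps the points of $N_z(t)$ near the support of $\varphi$ into $N_z(t')$. This map $x\mapsto x'$ is injective, because two such points are separated by a curve carrying a different value. So the number of these points is bounded in time, and $S(t)=\sum_{N_z(t)}\varphi$ satisfies
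\[
S(t)-S(t')\le\sum_{x\in N_z(t)}\bigl[\varphi(t,x)-\varphi(t',x')\bigr]\le C_z(t-t').
\]
Thus $S-C_zt$ is nonincreasing on the regular times. Since $S$ vanishes at both ends, $\int S'\,dt\ge0$. Letting $t'\uparrow t$ gives $S'\le\sum_{N_z(t)}(\partial_t\varphi+\sigma\partial_x\varphi)$ a.e. Integrating in $t$ and $z$ yields (E2).
\end{proof}

\subsection{Backward characteristics}

For $\ka\in I$, a \emph{$\ka$-curve} is a graph $x=\gamma(t)$ in the closed strip on which $\Psi_\ka$ is constant. These curves depend continuously on $\ka$ and on the level. We fix a bound $\Lambda$ for their Lipschitz constants and for $|s^\pm|$. A \emph{characteristic with value $\ka$} is a $\ka$-curve on which $\Phi_\ka$ is also constant.

\begin{lemma}\label{l:mono}
Let $\ka\in I$ and $b\in I'$. For a linearly degenerate field, $\Phi_b$ is constant along $\ka$-curves. For a genuinely nonlinear field the following hold.
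\begin{enumerate}
\item[(a)] Along $\ka$-curves, $\Phi_\ka$ is nonincreasing and $\Phi_b-C\Phi_\ka-c(b-\ka)^2t$ is nondecreasing.
\item[(b)] Along a characteristic with value $\ka$, both $\Phi_b-c(b-\ka)^2t$ and $\sgn(b-\ka)\Psi_b$ are nondecreasing.
\item[(c)] If $\Phi_\ka=\phi(t,\Psi_\ka)$, then $\partial_t\phi+r\,\partial_\psi\phi\le Cr^2$ a.e., for every $r\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(t,x)\mapsto(t,\Psi_\ka)$ is bi-Lipschitz. In these coordinates the time derivative is $\cD=\partial_t+\mu\,\partial_x$, where
\[
\mu=\sigma+h\,\partial_\ka\sigma/\partial_\ka h=\lambda+O(|w-\ka|).
\]
A Lipschitz function $G$ with $\cD G\ge0$ a.e.\ is nondecreasing along almost every $\ka$-curve, hence along all of them by continuity. We have $\cD\Phi_b=(\mu-\sigma(b,U))h(b,U)$, which vanishes in the linearly degenerate case. Otherwise,
\[
\cD\Phi_\ka=h^2\,\partial_\ka\sigma/\partial_\ka h\le-c(w-\ka)^2,\qquad
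\cD\Phi_b\ge c(w-b)^2-C|w-\ka|\,|w-b| .
\]
These inequalities give (a) and the first half of (b). They also give (c), since $\partial_\psi\phi=h/\partial_\ka h$. Finally,
\[
\cD\Psi_b=(\mu-\sigma(b,U))\,\partial_bh(b,U)-h(b,U)\,\partial_b\sigma(b,U)
\]
has the sign of $b-\ka$ when $w=\ka$. Hence $\sgn(b-\ka)\cD\Psi_b\ge-C|w-\ka|\ge-\eps+C_\eps\cD\Phi_\ka$ for every $\eps>0$. This proves the second half of (b).
\end{proof}

\begin{lemma}\label{l:two}
Let $Q,A$ be points of the closed strip with $t_Q\le t_A$. If $i=p$, assume that the cone $\{t\ge t_Q,\ |x-x_A|\le\Lambda(t_A-t)\}$ lies in the open strip. Then $\Phi_b(A)\le\Phi_b(Q)$ for some $b\in I$.
\end{lemma}

\begin{proof}
The derivative of $\Phi_b$ in the direction $A-Q=(\Delta t,\Delta x)$ is $(\Delta x-\sigma\Delta t)h$. If $\Delta x\notin(s^-\Delta t,s^+\Delta t)$, the first factor has a fixed sign, and $b=\alpha$ or $b=\beta$ works.

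Otherwise, let $\Pi$ be the parallelogram with opposite vertices $Q,A$ and sides of speeds $s^\pm$. By continuity we may take $Q$ and $A$ interior. Then $\Pi$ lies in the open strip; for $i\neq p$ this is because $s^-s^+>0$. Let $\tau=\Delta t/N$ with $N$ large.

For $(t,z)\in\Pi$ and $b\in I$, take the position at time $t-\tau$ of the $b$-curve through $(t,z)$. Let $z_b$ be its projection onto $[z-s^+\tau,z-s^-\tau]$. We claim that
\begin{equation}\label{e:step}
\Phi_b(t-\tau,z_b)\ge\Phi_b(t,z).
\end{equation}
Indeed, a level curve $\zeta$ of $\Phi_b$ from $(t,z)$ ends in that interval, so $z_b$ lies between $\zeta$ and the $b$-curve. Hence the $b$-curve issuing forward from $(t-\tau,z_b)$ meets $\zeta$, and Lemma~\ref{l:mono} gives \eqref{e:step}.

For $b<\alpha$ set $z_b=\min\{z_\alpha+\alpha-b,\ z-s^-\tau\}$. For $b>\beta$ set $z_b=\max\{z_\beta+\beta-b,\ z-s^+\tau\}$. Then \eqref{e:step} persists, with $\Phi_\alpha$ or $\Phi_\beta$ in place of $\Phi_b$. For $(t,z)\notin\Pi$, use the displacement of the nearest point of $\Pi$ at time $t$.

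Perform $N$ such steps from $A$. The final position is continuous in $b\in\R$, and it covers $[x_A-s^+\Delta t,x_A-s^-\Delta t]$. So for some $b$ it equals $x_Q$. All the intermediate points then lie in $\Pi$, and we add up the inequalities \eqref{e:step}.
\end{proof}

\begin{proposition}\label{p:char}
From each point of the strip a characteristic runs backward to the boundary, with speed in $[s^-,s^+]$. For a genuinely nonlinear field the following also hold.
\begin{enumerate}
\item[(a)] If one characteristic issues backward and another forward from a point of the open strip, then they have the same value.
\item[(b)] A characteristic issuing backward from $(t,x)$ has value $w(t,x)$ whenever $\partial_xP(t,x)$ exists.
\item[(c)] Let characteristics with values $\ka_1<\ka_2$ join $(t-\tau,y_1)$ to $(t,x_1)$ and $(t-\tau,y_2)$ to $(t,x_2)$, with $y_1\le y_2$. Then $\ka_2-\ka_1\le C(x_2-x_1)/\tau$.
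\end{enumerate}
\end{proposition}

\begin{proof}
All the $\Phi_b$, $b\in I'$, are nondecreasing along a characteristic. If a chord had speed outside $[s^-,s^+]$, then $\Phi_b$ would strictly decrease along it for $b$ an endpoint of $I'$. This gives the bound on the speed. In the linearly degenerate case every $\ka$-curve is a characteristic, so assume genuine nonlinearity.

\emph{Step 1.} Let $A=(t_0,x_0)$ be interior, and normalise so that $\Phi_b(A)=0$ for all $b$. Let $\gamma_b$ be the $b$-curve through $A$. We claim that, for every $\eta>0$ and every small $\tau_0>0$, there are $b\in I$ and $\tau\in(0,\tau_0]$ with
\[
\Phi_b\bigl(t_0-\tau,\gamma_b(t_0-\tau)\bigr)<\eta\tau .
\]
Suppose not. Then a level curve of $\Phi_b$ from $A$ stays strictly on one side of $\gamma_b$ during $[t_0-\tau_0,t_0)$. Let $\mathcal A$ be the set of $b\in I$ for which one of them stays on the left. By monotonicity in $x$, we have $\alpha\in\mathcal A$ and $\beta\notin\mathcal A$.

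Let $b\in\mathcal A$, with level curve $\zeta$. At time $t_0-\tau$ we have $|\Phi_{b'}|\le C|b'-b|\tau<\eta\tau$ on $\zeta$, provided $|b'-b|<\eta/C$. So $\zeta$ does not meet $\gamma_{b'}$, and by continuity in $b'$ it lies on its left. A backward level curve of $\Phi_{b'}$ from the point of $\zeta$ at time $t_0-\tau$ cannot meet $\gamma_{b'}$ either. As $\tau\to0$, these curves converge along a subsequence to a level curve from $A$. Hence $b'\in\mathcal A$. Finitely many such steps give $\beta\in\mathcal A$, a contradiction.

\emph{Step 2.} Fix a small $\tau_0$. Consider the compact set of points $Q$ with $|x_Q-x_0|\le\Lambda(t_0-t_Q)\le\Lambda\tau_0$ and
\[
\Phi_b(Q)\le\Phi_b(A)+C\eta(t_0-t_Q)\qquad\text{for all }b\in I'.
\]
By Step~1 and Lemma~\ref{l:mono}(a), its lowest point has $t_Q=t_0-\tau_0$. Letting $\eta\to0$, we find $Q$ at that time with $\Phi_b(Q)\le\Phi_b(A)$ for all $b\in I'$. By Lemma~\ref{l:two}, equality holds for some $b=\ka\in I$. This is an interior extremum in $b$, so $\Psi_\ka(Q)=\Psi_\ka(A)$. Thus $Q$ lies on $\gamma_\ka$. Since $\Phi_\ka$ is monotone along $\gamma_\ka$, the arc from $Q$ to $A$ is a characteristic.

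\emph{Step 3.} In (a), let $\ka,\ka'$ be the two values. Take points of the two characteristics at a small time $\tau$ before and after the common point. Between them, $\Phi_b$ increases by at least $c\tau[(b-\ka)^2+(b-\ka')^2]$. Lemma~\ref{l:two} forces $\ka=\ka'$. In particular, the arc of Step~2 extends backward to the boundary.

For (b), apply Lemma~\ref{l:two} to the point of the characteristic at time $t-\tau$ and to $(t,x+\eps)$. It gives
\[
\min_b\bigl[c\tau(b-\ka)^2+\eps\,h(b,U(t,x))\bigr]\le o(\eps)
\]
for both signs of $\eps$. Hence $h(\ka,U(t,x))=0$.

For (c), let $G=\Phi_{\ka_2}-\Phi_{\ka_1}$, so that $-C(\ka_2-\ka_1)\le\partial_xG\le-c(\ka_2-\ka_1)$. By Lemma~\ref{l:mono}(b),
\[
2c\tau(\ka_2-\ka_1)^2\le[G(t,x_1)-G(t,x_2)]-[G(t-\tau,y_1)-G(t-\tau,y_2)].
\]
The last bracket is non-negative. So $x_1<x_2$, and (c) follows.
\end{proof}

By (a), distinct characteristics do not cross in the open strip. Then (b) and (c) give an Oleinik estimate:
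\begin{equation}\label{e:ol}
w(t,x_2)-w(t,x_1)\le C(x_2-x_1)/\tau\qquad\text{for a.e.\ }x_1<x_2,
\end{equation}
as long as the backward characteristics stay in the strip for a time $\tau$. For an incoming genuinely nonlinear field this holds uniformly up to the interface.

For an incoming linearly degenerate field, $\Phi_b(t,x)=\Phi_b(0,y(t,x))$ for all $b$, where $y(t,\cdot)$ is increasing and bi-Lipschitz. Differentiating gives $w(t,x)=w(0,y(t,x))$. Consequently, if $U_o$ satisfies (B1), then $U(t,\cdot)$ satisfies (B1) and (B2) for every $t>0$.

\subsection{Traces}

\begin{proposition}\label{p:trace}
Let $Z(t)=P(t,0)$ be differentiable at $t_0>0$, and let $F=-\dot Z(t_0)$. Then the trace $U^-(t_0)$ exists and $f^-(U^-(t_0))=F$. If the $i$-th field is genuinely nonlinear and $\lambda_i(U^-(t_0))>0$, then a characteristic with value $w_i(U^-(t_0))$ arrives at $(t_0,0)$ from the open strip.
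\end{proposition}

\begin{proof}
Let $U_\eps$ be the mean of $U(t_0,\cdot)$ over $(-\eps,0)$, and let $U_\eps\to\hat U$ along a sequence. We show that $k_i(w_i(\hat U),F)=0$ for every $i$, which means that $f(\hat U)=F$. At most two states have this flux: $F$ determines $w_i$ for $i\ne p$, and $\partial_\ka\sigma_p>0$. The set of limit points of $U_\eps$ is connected, so the limit then exists.

Normalise so that $\Phi_b(t_0,0)=0$ for all $b$. For a linearly degenerate field, the characteristic through $(t_0,-\eps)$ meets the interface at a time $t_0+\tau_\eps$ with $c\eps\le|\tau_\eps|\le C\eps$. Thus $\eps\,h(b,U_\eps)=\tau_\eps(k(b,F)+o(1))$, and we take $b=w(\hat U)$.

For a genuinely nonlinear field, let the backward characteristic from $(t_0,-\eps)$ have value $\ka_\eps$ and reach the boundary after a time $\tau_\eps$. Along a subsequence, $\ka_\eps\to\ka$, and the rescalings $\eps^{-1}\Phi_\ka(t_0+\eps t,\eps x)$ and $\eps^{-1}\Psi_\ka(t_0+\eps t,\eps x)$ converge locally uniformly. Put $k=k(\ka,F)$ and $q=-\partial_\ka k(\ka,F)$. In the coordinates $(t,\psi)$, the first limit is a function $\phi$ on the half-plane $\psi\ge qt$, with $\phi(t,qt)=-kt$. By Lemma~\ref{l:mono}(c),
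\begin{equation}\label{e:quad}
\phi(t',\psi')-\phi(t,\psi)\le C(\psi'-\psi)^2/(t'-t)\qquad\text{for }t<t'.
\end{equation}
The point $(t,x)=(0,-1)$ corresponds to some $(0,\psi_0)$ with $\psi_0>0$, and $\phi(0,\psi_0)=-h(\ka,\hat U)$. It is enough to show that $k=0$ and $\phi(0,\psi_0)=0$. Up to a subsequence, there are three cases.

\emph{Case 1: $\tau_\eps/\eps\to\tau<\infty$.} Then $\tau>0$, $\psi_0=-q\tau$ and $\phi(0,\psi_0)=k\tau$. Apply \eqref{e:quad} between the boundary point at time $-\tau+s$ and $(0,\psi_0)$. This gives $ks\le O(s^2)$ for both signs of $s$, so $k=0$. In this case $q<0$.

\emph{Case 2: $\tau_\eps/\eps\to\infty$ and $\tau_\eps\to0$.} At $(t_0-\tau_\eps,0)$, both $\Phi_{\ka_\eps}$ and $\Psi_{\ka_\eps}$ are $O(\eps)=o(\tau_\eps)$. Hence $k=q=0$.

\emph{Case 3: $\tau_\eps\ge\tau>0$.} The characteristics converge to a characteristic ending at $(t_0,0)$. Hence $q\ge0$.

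In Cases 2 and 3 we have $\phi(t,0)=0$ for $t\le0$. Letting $t\to-\infty$ in \eqref{e:quad} gives $\phi\le0$ everywhere, so $k=0$. Now apply \eqref{e:quad} from $(0,\psi_0)$ to a later boundary point. Take the one with $\psi'=\psi_0$ if $q>0$, and let $t'\to\infty$ if $q=0$. We get $\phi(0,\psi_0)\ge0$, as required.

Finally, $q=m_i\lambda_i(U^-)$. If this is positive, we are in Case~3. Also $\Psi_\ka(t,0)<0$ just before $t_0$, so the characteristic lies in the open strip at those times.
\end{proof}

In particular, for a.e.\ $t$ the flux $-\dot Z(t)$ belongs to $\cL(\om(t))$, where $\om(t)$ denotes the incoming invariants of the two traces.

\section{Proof of Theorem~\ref{t:uni}}\label{s:uni}

Let $U$ and $\tilde U$ be entropy solutions with the same datum. Objects with a tilde refer to $\tilde U$. Fix an interface and a small $T>0$, and set
\[
D=Z-\tilde Z,\qquad E=\max_{[0,T]}|D|,\qquad \delta=\ell_0\cdot D .
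\]
Let $V$ be the sum of the variations of the incoming invariants of $U_o$, each taken on $(-\Lambda T,0)$ or $(0,\Lambda T)$ as appropriate. Under (B1) and (B2), $V\to0$ as $T\to0$. The main point is to prove that $E\le CVE$. On $\Omega$ we use the $\ell^1$ norm, and we discard a null set of times.

\subsection{The incoming invariants}

\begin{lemma}\label{l:in}
\begin{enumerate}
\item[(a)] The variation of $\om$ on $(0,T)$ is at most $V$.
\item[(b)] If $E>0$ and $V$ is small, there is a nondecreasing function $v\colon\R\to[0,V]$ with the following property. For all $t_1\le t_2$, the values of $\om$ and $\tilde\om$ on $[t_1,t_2]$ form a set of diameter at most $v(t_2+C_1E)-v(t_1-C_1E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one component $i>p$ and then add up. Write $w_o=w_i(U_o)$. For a.e.\ $t$, a characteristic with value $\ka=\om_i(t)$ joins some point $(0,y)$ to $(t,0)$, where $y=y(t)\in(-\Lambda T,0)$. We claim that
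\begin{equation}\label{e:foot}
w_o(y^-)\le\ka\le w_o(y^+).
\end{equation}
For a genuinely nonlinear field, Lemma~\ref{l:two} applied to $(0,y+\eps)$ and $(t,0)$ gives some $b$ with $ct(b-\ka)^2\le\int_y^{y+\eps}h(b,U_o)$. Let $\eps\to0$ from both sides.

For a linearly degenerate field, $y$ is Lipschitz and injective, and $\Phi_b(t,0)=\Phi_b(0,y(t))$ for all $b$. So $w_o$ is continuous at $y(t)$ for a.e.\ $t$. Differentiating with $b=w_o(y(t))$ gives $\ka=b$.

Define
\[
v(t)=\TV\bigl(w_o;(y,0)\bigr)+w_o(y^+)-\ka ,
\]
and define $\tilde v$ in the same way. By \eqref{e:foot}, $v(t)$ is the variation of $w_o$ along its completed graph, from $0^-$ to the point $(y,\ka)$. Hence any two values of $\om_i$ or $\tilde\om_i$ differ by at most the distance between the corresponding values of $v$ or $\tilde v$.

Characteristics do not cross, so $y$ is nonincreasing. If two of them share their foot, the one arriving later has the smaller value, by Proposition~\ref{p:char}(c). Thus $v$ is nondecreasing, which proves (a).

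For (b), we show that $\tilde v(t')\ge v(t)$ when $t'>t+C_0E$, with $C_0$ large. Let $(y,\ka)$ and $(\tilde y,\tilde\ka)$ be the corresponding feet and values. For $b\in I'$, set
\begin{align*}
X(b)&=\Phi_b(t,0)-\Phi_b(0,y)\ge0, & H(b)&=\tilde\Phi_b(t',0)-\Phi_b(t,0),\\
\tilde X(b)&=\tilde\Phi_b(t',0)-\Phi_b(0,\tilde y)\ge0, & G(b)&=\Phi_b(0,\tilde y)-\Phi_b(0,y).
\end{align*}
Then $\tilde X=X+H-G$. Moreover,
\[
H(b)=\int_t^{t'}(\sigma m)(b,\tilde U^-(s))\,\bigl(b-\tilde\om_i(s)\bigr)\,ds+O(E),
\]
with the error measured in $C^1(I')$ and $\sigma m\ge c$. At a zero of $H$ we therefore have $|b-\tilde\om_i(s)|\le V+C/C_0$ for all $s$. It follows that $H'>0$ at every zero, if $V$ is small and $C_0$ is large. In particular,
\begin{equation}\label{e:cross}
H(b_1)\ge0\ge H(b_2)\quad\Longrightarrow\quad b_2\le b_1 .
\end{equation}

Suppose that $\tilde y>y$, so that $G'<0$. Lemma~\ref{l:two} for $U$, between $(0,\tilde y)$ and $(t,0)$, gives $b_1\in I$ at which $G\ge X\ge0$ and $H\ge\tilde X\ge0$. The same lemma for $\tilde U$, between $(0,y)$ and $(t',0)$, gives $b_2\in I$ at which $H\le-X\le0$ and $G\le-\tilde X\le0$. Since $G$ decreases, $b_1\le b_2$, and by \eqref{e:cross} $b_1=b_2$. At this point all four functions vanish. Hence $X'=\tilde X'=0$ there, and $0<H'=G'<0$, which is absurd.

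Thus $\tilde y\le y$. If $\tilde y=y$, then $H=\tilde X-X$, so $H(\ka)\ge0\ge H(\tilde\ka)$ and $\tilde\ka\le\ka$. In both cases $\tilde v(t')\ge v(t)$.

Extend $v$ by $0$ for $t\le0$ and by the total variation of $w_o$ on $(-\Lambda T,0)$ for $t\ge T$. Exchanging the two solutions, we obtain $v(t-C_1E)\le\tilde v(t)\le v(t+C_1E)$ with $C_1=2C_0$. This proves (b).
\end{proof}

\subsection{Excursions of the resonant family}

In the next lemma, $\Phi$ and $\Psi$ refer to the family $p$ on the left of the interface.

\begin{lemma}\label{l:exc}
Let $\tilde U$ have a $p$-characteristic with value $\ka$ joining $Q$ to $A=(t_2,0)$. Here either $Q=(t_1,0)$, or $Q$ lies on the initial line and $t_1=0$. Let $K=[\ka^\flat,\ka^\sharp]\subset I_p$ contain $\ka_*(\om(t))$ for a.e.\ $t\in(t_1,t_2)$, and assume $\ka\ge\ka^\flat$. Then there is $b\in I_p$ such that
\[
\ell_p(b)\cdot\bigl(D(t_2)-D(t_1)\bigr)\le C\,|K|\,O,\qquad O=\max_{[t_1,t_2]}|D-D(t_1)| .
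\]
\end{lemma}

\begin{proof}
We have $P-\tilde P=D(t_1)$ at $Q$, and $\tilde\Phi_b(A)\ge\tilde\Phi_b(Q)$ for every $b$. So it suffices to find $b$ with
\begin{equation}\label{e:goal}
\Phi_b(A)-\Phi_b(Q)\le C|K|O .
\end{equation}
Let $M_b$ be the maximum of $\Psi_b(\cdot,0)$ on $[t_1,t_2]$. Apply Lemma~\ref{l:mono}(b) to $\tilde U$, and recall that $\tilde\Psi_b$ decreases in $x$. This gives
\begin{equation}\label{e:heights}
M_b\le\Psi_b(Q)+CO\quad\text{if }b\le\ka,\qquad\qquad \Psi_b(Q)\le\Psi_b(A)+CO\quad\text{if }b\ge\ka .
\end{equation}
Along the interface, $\dot\Phi_b=-k_p(b,F)$ and $\dot\Psi_b=-\partial_bk_p(b,F)$, where $F=f(U^-)\in\cL(\om)$. By Lemma~\ref{l:G}(b), almost everywhere,
\begin{equation}\label{e:rates}
\dot\Phi_b\le C|K|\,|\dot\Psi_b|\quad\text{if }b\in K,\qquad\qquad \dot\Phi_b\le0\quad\text{if }b\ge\ka^\sharp\text{ and }\dot\Psi_b\le0 .
\end{equation}

Let $M_b$ be attained at $t^*$, and define
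\[
\psi(t)=\begin{cases}\max\bigl\{\Psi_b(Q)\wedge M_b,\ \max_{[t_1,t]}\Psi_b(\cdot,0)\bigr\}, & t_1\le t\le t^*,\\[2pt] \max_{[t,t_2]}\Psi_b(\cdot,0), & t^*\le t\le t_2.\end{cases}
\]
Since $\psi\ge\Psi_b(\cdot,0)$, the equation $\Psi_b(t,\gamma(t))=\psi(t)$ defines a Lipschitz curve $\gamma\le0$. It ends at $A$, and it starts at $Q$ if $M_b\ge\Psi_b(Q)$. Where $\gamma<0$, the function $\psi$ is locally constant, so $\Phi_b$ does not increase along $\gamma$. Almost everywhere on $\{\gamma=0\}$, the derivatives of $\Phi_b$ and $\Psi_b$ along $\gamma$ are those along the interface, and \eqref{e:rates} applies. Hence:
\begin{itemize}
\item on $[t_1,t^*]$, the increase of $\Phi_b$ is at most $C|K|\,(M_b-\Psi_b(Q))^+$, provided that $b\in K$, or that $b\ge\ka^\sharp$ and $M_b\le\Psi_b(Q)$;
\item on $[t^*,t_2]$, it is at most $C|K|\,(M_b-\Psi_b(A))$ if $b\in K$, and at most $0$ if $b\ge\ka^\sharp$.
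\end{itemize}

It remains to choose $b$. Let $b_0=\min\{\ka,\ka^\sharp\}\in K$.

If $M_{b_0}\ge\Psi_{b_0}(Q)$, take $b=b_0$. By \eqref{e:heights}, the first increase is at most $C|K|O$. So is the second, since either $b=\ka^\sharp$ or $b=\ka$.

Otherwise, suppose that $M_b=\Psi_b(Q)$ for some $b\in(b_0,\beta_p]$, and take this $b$. The first increase is at most $0$. For the second, either $b\ge\ka^\sharp$, or $b\in K$ and $b\ge\ka$, and then \eqref{e:heights} applies.

If there is no such $b$, then $M_{\beta_p}<\Psi_{\beta_p}(Q)$ by continuity, and we take $b=\beta_p$. Both increases are at most $0$. The curve starts to the right of $Q$, where $\Phi_{\beta_p}\le\Phi_{\beta_p}(Q)$.

In all three cases \eqref{e:goal} holds.
\end{proof}

The reflection changes the sign of both $\ell_p$ and $D$. So the same inequality holds, with $\ell_p^+$, for characteristics arriving from the right.

\subsection{The potential at the interfaces}

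Suppose that $E>0$. Let $C_2=C_1+1$ and
\[
\vartheta(t)=v(t+C_2E)-v(t-C_2E).
\]
By Fubini's theorem,
\begin{equation}\label{e:theta}
\int_0^T\vartheta\le CVE,\qquad \min\{E,\,t_2-t_1\}\,\bigl[v(t_2+C_1E)-v(t_1-C_1E)\bigr]\le\int_{t_1}^{t_2}\vartheta .
\end{equation}
Let $\bar\om(t)$ be the mean of $\om$ over $(t-E,t)$, with $\om$ extended by $\om(0^+)$ to negative times. By Lemma~\ref{l:in},
\[
|\om-\bar\om|+|\tilde\om-\bar\om|+E\,|\dot{\bar\om}|\le3\vartheta .
\]
The two fluxes lie on $\cL(\om)$ and $\cL(\tilde\om)$, so $\dot\delta=\tilde\varrho-\varrho$ and $|\dot D-\dot\delta\,e(\bar\om)|\le C\vartheta$. Integrating by parts and using $|\delta|\le CE$, we obtain
\begin{equation}\label{e:dir}
\bigl|D(t_2)-D(t_1)-\bigl(\delta(t_2)-\delta(t_1)\bigr)\,e(\bar\om(t_2))\bigr|\le C\int_{t_1}^{t_2}\vartheta .
\end{equation}

Now we use (E3) for $\tilde U$. For a.e.\ $t_2$, one of the following occurs.

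\emph{A trace of $\tilde U$ is sonic.} On that side, Lemma~\ref{l:G}(a) gives $\tilde\varrho=\min\Gamma(\cdot,\tilde\om)$ and $\varrho\ge\min\Gamma(\cdot,\om)$. Hence $\dot\delta(t_2)\le C\vartheta(t_2)$.

\emph{We have $\lambda_p^-(\tilde U^-)>0$ or $\lambda_p^+(\tilde U^+)<0$.} Consider the first case. By Propositions~\ref{p:trace} and~\ref{p:char}, a characteristic of $\tilde U$ with value $\ka>\ka_*(\tilde\om(t_2))$ arrives at $(t_2,0)$. For $T$ small, it starts on the interface or on the initial line, at a time $t_1<t_2$. Let $K$ be the smallest closed interval containing $\ka_*(\tilde\om(t_2))$ and the values of $\ka_*(\om)$ on $(t_1,t_2)$. By Lemma~\ref{l:in}(b), the bound $O\le C\min\{E,t_2-t_1\}$ and \eqref{e:theta}, we have $|K|O\le C\int_{t_1}^{t_2}\vartheta$. Since $\ell_p(b)\cdot e\ge c$, Lemma~\ref{l:exc} and \eqref{e:dir} give
\[
\delta(t_2)-\delta(t_1)\le C\int_{t_1}^{t_2}\vartheta .
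\]

Thus the Lipschitz function $g(t)=\delta(t)-C\int_0^t\vartheta$ has the following property: for a.e.\ $t$, either $\dot g(t)\le0$, or $g(t)\le g(t_1)$ for some $t_1<t$. Its running maximum therefore has zero derivative almost everywhere, and $g\le g(0)=0$. So $\delta\le CVE$. Exchanging the two solutions, $|\delta|\le CVE$. By \eqref{e:dir} with $t_1=0$, we get $E\le CVE$, which is impossible for $T$ small.

Hence $P=\tilde P$ on all the interfaces up to some time $T>0$.

\subsection{Conclusion}

Fix a point $(t,x)$ of a strip, with $t\le T$. On the boundary of the strip, $P=\tilde P$ up to time $T$.

Let $i\ne p$, and let $x'$ be any point of the closed interval. Follow a characteristic of $\tilde U$ from $(t,x)$ to a boundary point $Q$. Then $\tilde\Phi_b(t,x)\ge\Phi_b(Q)$ for all $b$. By Lemma~\ref{l:two}, the function
\[
N_i(b)=\Phi_{i,b}(t,x')-\tilde\Phi_{i,b}(t,x)
\]
is non-positive somewhere in $I_i$. By symmetry it is also non-negative somewhere. So $N_i(b_i)=0$ for some $b_i\in I_i$.

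For $i=p$, take a characteristic of $\tilde U$, with value $\ka$, from a boundary point $Q$ to $(t,x)$. Since $\Psi_\ka=\tilde\Psi_\ka$ on the interfaces, the $\ka$-curve of $U$ from $Q$ also stays in the closed strip up to time $t$. Let $x'$ be its final position. Then $N_p(\ka)\le0$ and $N_p'(\ka)=0$.

We claim that $N_p\le0$ on $I_p$. This is clear if $N_p$ has no zero there. If $N_p(b_p)=0$, let $\hat U$ be the state with coordinates $(b_1,\dots,b_n)$. By Lemma~\ref{l:T}(c),
\[
P(t,x')-\tilde P(t,x)=(x'-x)\hat U,\qquad\text{so that}\qquad N_p=(x'-x)\,h_p(\cdot,\hat U).
\]
Then $N_p'(\ka)=0$ forces $x'=x$ and $N_p\equiv0$. The claim follows.

Let $b$ be the $p$-th invariant of the mean of $U(t,\cdot)$ between $x$ and $x'$, or any value if $x'=x$. Then $\Phi_b(t,x)=\Phi_b(t,x')\le\tilde\Phi_b(t,x)$. By symmetry and continuity, $\ell_p(b_p)\cdot(P-\tilde P)(t,x)=0$ for some $b_p\in I_p$. The same holds for each $i\ne p$, by the first part with $x'=x$. Lemma~\ref{l:T}(c) now gives $P(t,x)=\tilde P(t,x)$.

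The set of times up to which $P=\tilde P$ is closed, and (B1), (B2) hold at each of them. So the argument can always be restarted, and $U=\tilde U$. \qed

\section{Proof of Theorem~\ref{t:ex}}\label{s:ex}

Let $d$ be half the least distance between two interfaces, or any positive number if $J=1$. We first assume that the incoming invariants of $U_o$ have finite variation within distance $d$ of their interfaces.

\subsection{Approximate solution}

Take nodes $x_m$ that include the interfaces, with cells of length between $\Delta x$ and $2\Delta x$. The ratio $\Delta t/\Delta x$ is a small constant. Start from $P_m=P(0,x_m)$, and at each time step set
\begin{equation}\label{e:scheme}
U_{m+1/2}=\frac{P_{m+1}-P_m}{x_{m+1}-x_m},\qquad P_m^{\rm new}=P_m-\Delta t\,\cF_m,\qquad \cF_m=\cF(U_{m-1/2},U_{m+1/2}).
\end{equation}
At each node, $\cF$ is built from the systems on its two sides. The approximate solution is the $x$-derivative of the bilinear interpolant of the $P_m$. For all $i$ and $\ka$,
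\begin{equation}\label{e:update}
h_i(\ka,U^{\rm new}_{m+1/2})=h_i(\ka,U_{m+1/2})-\frac{\Delta t}{x_{m+1}-x_m}\bigl[k_i(\ka,\cF_{m+1})-k_i(\ka,\cF_m)\bigr].
\end{equation}
By Lemma~\ref{l:F}(b) and its reflection, the signs of $h_i(\alpha_i,\cdot)$ and $h_i(\beta_i,\cdot)$ are preserved. So the states remain in the domains, and the scheme is well defined.

By Lemma~\ref{l:F}(c), at a node inside a strip the new value of $\Phi_\ka$ is a convex combination of its old values at $x_{m-1},x_m,x_{m+1}$.

Next, let $i>p$. Number the cells on the left of an interface $1,2,\dots$, starting from the interface, and let $z_l$ be the value of $w_i$ in cell $l$. By \eqref{e:update} and Lemma~\ref{l:F}(a), $z_l^{\rm new}$ lies between $z_l$ and $z_{l+1}$. Hence
\[
|z_1^{\rm new}-z_1|+\sum_{l=1}^{N-1}|z_{l+1}^{\rm new}-z_l^{\rm new}|\le\sum_{l=1}^{N}|z_{l+1}-z_l| .
\]
By Lemma~\ref{l:T}(a), the initial value in each cell lies between the infimum and the supremum of $w_i(U_o)$ on that cell. Therefore the discrete incoming invariants $\om^\Delta$ have uniformly bounded variation on $[0,T_0]$, where $T_0=cd$.

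\subsection{Convergence}

The interpolants are uniformly Lipschitz. Along a subsequence they converge locally uniformly to a function $P$, and $\partial_xP$ takes values in the convex domains. The discrete maximum and minimum principles pass to the limit and give the hypothesis of Lemma~\ref{l:level}(b). Since $P$ is continuous across the interfaces, $U=\partial_xP$ satisfies (E1) and (E2).

By Helly's theorem, we may also assume that $\om^\Delta$ and its variation function converge pointwise. Then, for all but countably many $t_0\in(0,T_0)$, there is $\om_0\in\Omega$ with the following property. For every $\eta>0$,
\begin{equation}\label{e:close}
|\om^\Delta(t)-\om_0|\le\eta\qquad\text{for $t$ near $t_0$ and $\Delta x$ small.}
\end{equation}

\subsection{Consistency of the scheme}\label{s:cons}

Let $t_0$ be such a time, at which $Z$ is differentiable. Then $-\dot Z(t_0)\in\cL(\om_0)$. Write
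\[
\ka_*^\pm=\ka_*^\pm(\om_0),\qquad \varrho_*=\max_\pm\Gamma^\pm(\ka_*^\pm,\om_0).
\]
Suppose that (E3) fails at $t_0$. By Lemma~\ref{l:G},
\begin{equation}\label{e:under}
w_p^-(U^-)<\ka_*^-,\qquad w_p^+(U^+)>\ka_*^+,\qquad \varrho(t_0)>\varrho_* .
\end{equation}
Let $\Phi^\pm$ be the function $\Phi_\ka$ of the family $p$ on the corresponding side, with $\ka=\ka_*^\pm$. Define
\[
\Theta(t,x)=\frac{\Phi^\pm(t,x)-\Phi^\pm(t,0)}{\ell_p^\pm(\ka_*^\pm)\cdot e(\om_0)}+\ell_0\cdot P(t,0)+\varrho_*t\qquad\text{for }\pm x\ge0 .
\]
By \eqref{e:under}, $\Theta(t_0,\cdot)$ has a local minimum at $x=0$.

Define $\Theta_m$ for the scheme by the same formula, with $x_0=0$. On each side, $\Theta$ is a positive multiple of $\Phi^\pm$ plus a function of time. By \eqref{e:Gamma} and \eqref{e:close}, this function increases at the rate
\begin{equation}\label{e:corr}
\varrho_*-\Gamma^\pm(\ka_*^\pm,\om_0)+O(\eta)\ge-C\eta .
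\end{equation}
Hence, near $(t_0,0)$ and for $m\ne0$,
\begin{equation}\label{e:min}
\Theta_m^{\rm new}\ge\min\{\Theta_{m-1},\Theta_m,\Theta_{m+1}\}-C\eta\,\Delta t .
\end{equation}
At the interface, $\Theta_0^{\rm new}=\Theta_0+\Delta t\,(\varrho_*-\varrho)$. By \eqref{e:flux} and Lemma~\ref{l:T}(a),
\begin{align*}
\varrho-\varrho_*&\le C\eta+C\bigl(w_p^-(U_{-1/2})-\ka_*^-\bigr)^++C\bigl(\ka_*^+-w_p^+(U_{1/2})\bigr)^+\\
&\le C\eta+\frac{C}{\Delta x}\bigl[(\Theta_0-\Theta_{-1})^++(\Theta_0-\Theta_1)^+\bigr].
\end{align*}
So \eqref{e:min} also holds for $m=0$. Iterating it and passing to the limit, we obtain, for small $\tau>0$,
\begin{equation}\label{e:lim}
\Theta(t_0+\tau,0)\ge\min_{|x|\le C\tau}\Theta(t_0,x)-C\eta\tau=\Theta(t_0,0)-C\eta\tau .
\end{equation}
Thus $\varrho_*-\varrho(t_0)\ge-C\eta$ for every $\eta>0$, which contradicts \eqref{e:under}. Hence $U$ is an entropy solution on $[0,T_0]$.

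If $J\ge2$, then by (H4) and \eqref{e:ol} our assumption on the datum holds again at time $T_0$, and we repeat the construction. The resulting function satisfies (E2) across the restarting times by Lemma~\ref{l:level}. If $J=1$ and the incoming invariants have finite variation on bounded sets, then $T_0$ is arbitrary. By Theorem~\ref{t:uni} the whole family of approximations converges, which proves statement~3.

\subsection{Stability and general data}

Let $U^\nu$ be entropy solutions whose data satisfy (B1) uniformly and converge weakly-$*$ to $U_o$. Along a subsequence, $P^\nu\to P$ locally uniformly. By Lemma~\ref{l:level}, $U=\partial_xP$ satisfies (E1) and (E2).

At positive times, the incoming invariants of $U^\nu$ have uniformly bounded variation near the interfaces, by \eqref{e:ol} and the paragraph following it. By Lemma~\ref{l:in}(a), the functions $\om^\nu$ are then bounded in $BV_{\rm loc}(0,\infty)$. So the analogue of \eqref{e:close} holds along a further subsequence.

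Define $\Theta^\nu$ as in Section~\ref{s:cons}, and let $g(t)=\Theta^\nu(t,0)+C\eta t$. For a.e.\ $t>t_0$ close to $t_0$, condition (E3) for $U^\nu$ leaves two possibilities.
\begin{itemize}
\item A trace is sonic. Then $\varrho^\nu\le\varrho_*+C\eta$, so $\dot g(t)\ge0$.
\item A $p$-characteristic arrives at $(t,0)$. By Lemma~\ref{l:mono}(b) and \eqref{e:corr}, $\Theta^\nu+C\eta t$ is nondecreasing along it. So $g(t)$ is bounded below by an earlier value of $g$, or by a value of $\Theta^\nu(t_0,x)+C\eta t_0$ with $|x|\le\Lambda(t-t_0)$.
\end{itemize}
Considering the running minimum of $g$, we get the inequality in \eqref{e:lim} for $\Theta^\nu$, and hence for $\Theta$. As before, (E3) follows, so $U$ is an entropy solution.

Any datum satisfying (B1) is the limit of its cell averages. These satisfy (B1) uniformly, and they have finite variation on bounded sets. This proves statement~1.

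Under (B2) the limit is unique, so the whole sequence converges. If all the fields are genuinely nonlinear, then \eqref{e:ol} makes $U^\nu(t)$ locally bounded in $BV$ away from the interfaces, and the convergence is strong. This proves statement~2. \qed

\begin{thebibliography}{99}\small
\bibitem{AGDG} Adimurthi, S.~S.~Ghoshal, R.~Dutta, G.~D.~Veerappa Gowda. Existence and nonexistence of TV bounds for scalar conservation laws with discontinuous flux. \emph{Comm. Pure Appl. Math.} 64 (2011), 84--115.
\bibitem{AJG} Adimurthi, J.~Jaffr\'e, G.~D.~Veerappa Gowda. Godunov-type methods for conservation laws with a flux function discontinuous in space. \emph{SIAM J. Numer. Anal.} 42 (2004), 179--208.
\bibitem{AG} Adimurthi, G.~D.~Veerappa Gowda. Conservation law with discontinuous flux. \emph{J. Math. Kyoto Univ.} 43 (2003), 27--70.
\bibitem{AnGo} F.~Ancona, P.~Goatin. Uniqueness and stability of $L^\infty$ solutions for Temple class systems with boundary and properties of the attainable sets. \emph{SIAM J. Math. Anal.} 34 (2002), 28--63.
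\bibitem{ADR} B.~Andreianov, C.~Donadello, M.~D.~Rosini. A second-order model for vehicular traffics with local point constraints on the flow. \emph{Math. Models Methods Appl. Sci.} 26 (2016), 751--802.
\bibitem{AKR} B.~Andreianov, K.~H.~Karlsen, N.~H.~Risebro. A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux. \emph{Arch. Ration. Mech. Anal.} 201 (2011), 27--86.
\bibitem{BB} P.~Baiti, A.~Bressan. The semigroup generated by a Temple class system with large data. \emph{Differential Integral Equations} 10 (1997), 401--418.
\bibitem{BS} G.~Barles, P.~E.~Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. \emph{Asymptotic Anal.} 4 (1991), 271--283.
\bibitem{Bi} S.~Bianchini. Stability of $L^\infty$ solutions for hyperbolic systems with coinciding shocks and rarefactions. \emph{SIAM J. Math. Anal.} 33 (2001), 959--981.
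\bibitem{BG} A.~Bressan, P.~Goatin. Stability of $L^\infty$ solutions of Temple class systems. \emph{Differential Integral Equations} 13 (2000), 1503--1528.
\bibitem{BrSh} A.~Bressan, W.~Shen. Uniqueness for discontinuous ODE and conservation laws. \emph{Nonlinear Anal.} 34 (1998), 637--652.
\bibitem{CFR} F.~A.~Chiarello, S.~Fagioli, M.~D.~Rosini. Existence and uniqueness result for a $2\times2$ system of conservation laws with discontinuous flux and application to vehicular traffic. arXiv:2411.12531.
\bibitem{Da} C.~M.~Dafermos. Generalized characteristics and the structure of solutions of hyperbolic conservation laws. \emph{Indiana Univ. Math. J.} 26 (1977), 1097--1119.
\bibitem{DG} C.~M.~Dafermos, X.~Geng. Generalized characteristics, uniqueness and regularity of solutions in a hyperbolic system of conservation laws. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 231--269.
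\bibitem{GL} P.~Goatin, P.~G.~LeFloch. The Riemann problem for a class of resonant hyperbolic systems of balance laws. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004), 881--902.
\bibitem{GS} G.~Guerra, W.~Shen. The Cauchy problem for a non strictly hyperbolic $3\times3$ system of conservation laws arising in polymer flooding. \emph{Commun. Math. Sci.} 19 (2021).
\bibitem{HJ} B.~Haspot, A.~Jana. Oleinik estimate for a class of Temple systems via vanishing viscosity limit. arXiv:2611.34833.
\bibitem{He} A.~Heibig. Existence and uniqueness of solutions for some hyperbolic systems of conservation laws. \emph{Arch. Ration. Mech. Anal.} 126 (1994), 79--101.
\bibitem{IM} C.~Imbert, R.~Monneau. Flux-limited solutions for quasi-convex Hamilton--Jacobi equations on networks. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 357--448.
\bibitem{IT} E.~Isaacson, B.~Temple. Nonlinear resonance in systems of conservation laws. \emph{SIAM J. Appl. Math.} 52 (1992), 1260--1278.
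\bibitem{LT} R.~J.~LeVeque, B.~Temple. Stability of Godunov's method for a class of $2\times2$ systems of conservation laws. \emph{Trans. Amer. Math. Soc.} 288 (1985), 115--123.
\bibitem{RAA} H.-K.~Rhee, R.~Aris, N.~R.~Amundson. \emph{First-Order Partial Differential Equations}, Vol.~II. Prentice Hall, 1989.
\bibitem{Se} D.~Serre. Solutions \`a variations born\'ees pour certains syst\`emes hyperboliques de lois de conservation. \emph{J. Differential Equations} 68 (1987), 137--168.
\bibitem{Ta} L.~Talamini. Strong traces for solutions of $2\times2$ nonlinear hyperbolic systems. arXiv:2606.23497.
\bibitem{T82} B.~Temple. Global solution of the Cauchy problem for a class of $2\times2$ nonstrictly hyperbolic conservation laws. \emph{Adv. in Appl. Math.} 3 (1982), 335--375.
\bibitem{T83} B.~Temple. Systems of conservation laws with invariant submanifolds. \emph{Trans. Amer. Math. Soc.} 280 (1983), 781--795.
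\bibitem{Va} A.~Vasseur. Strong traces for solutions of multidimensional scalar conservation laws. \emph{Arch. Ration. Mech. Anal.} 160 (2001), 181--193.
\end{thebibliography}

\end{document}
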